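\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Off}[2]{#1^{\oplus #2}}
\DeclareMathOperator{\Cech}{Cech}
\DeclareMathOperator{\Rips}{Rips}
\DeclareMathOperator{\Nrv}{Nrv}
\DeclareMathOperator{\Reach}{Reach}
\DeclareMathOperator{\Radius}{Radius}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\wfs}{wfs}
\DeclareMathOperator{\card}{card}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{\v Cech and Rips complexes collapse onto every fine triangulation\\ of a shape with positive reach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Attali and Lieutier proved that the \v Cech complex of a dense sample of a shape with positive reach collapses onto a triangulation of the shape, provided the shape is \emph{nicely triangulable}. We show that it is enough for the shape to be triangulable, which is of course necessary. The shape need not be a manifold, and the triangulation can be prescribed: any topological triangulation with small enough simplices will do. The result holds at all scales below the reach for \v Cech complexes, and at all scales below $1/\sqrt2$ times the reach for Rips complexes. Both constants are optimal. If the sample has enough points everywhere, the \v Cech complex tolerates the same noise as in the tight bounds for recovering the homotopy type.

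We then drop the assumption on the reach. For a compact shape without isolated points and a regular value of its distance function, we determine all the polyhedra onto which the \v Cech complexes of dense samples collapse: they are those with the simple homotopy type of the offset. It follows that collapses onto a triangulation exist for all triangulable shapes with positive $\mu$-reach and for all compact semialgebraic sets. Finally, we prove the conjecture of Attali and Lieutier that compact smooth submanifolds are nicely triangulable.
\end{abstract}

\section{Introduction}

This paper asks which shapes can be recovered, up to homeomorphism, by collapsing a \v Cech or Rips complex built on a sample, and which triangulations can be reached in this way.

Suppose a finite set $P$ samples a compact shape $A\subset\R^d$. Under suitable sampling conditions, the \v Cech and Rips complexes of $P$ have the homotopy type of $A$ \cite{NSW,CCL,ALS,Kim}. For \v Cech complexes and shapes with positive reach, tight conditions are known \cite{tight}. The dimension of these complexes grows with the density of $P$, however, and one would like to collapse them until they become homeomorphic to $A$. Having the right homotopy type does not make this possible, since a contractible complex may have no free face at all.

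Attali and Lieutier \cite{AL} showed that the desired collapses exist when $A$ has positive reach and is \emph{nicely triangulable}. Roughly, this asks for triangulations at all small scales that are nerves of coverings by almost convex cells. The compact shapes for which they verified the property are the surfaces $C^{1,1}$ diffeomorphic to the 2-sphere or the 2-torus, and they conjectured it for all compact smooth submanifolds. Later, Bauer and Edelsbrunner \cite{BE} collapsed the \v Cech complex of a generic point set onto its $\alpha$-complex. Attali, Cl\'emot, Dornelas and Lieutier \cite{ACDL} collapsed the $\alpha$-complex onto a triangulation when $A$ is a smooth hypersurface, under conditions on the angles between simplices and $A$ which they verified for surfaces in $\R^3$. In both \cite{AL} and \cite{ACDL}, the final triangulation is tied to the geometry of $A$. Such an approach is hard to extend to shapes with cusps or with parts of different dimensions, even though these may have positive reach.

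Our approach asks nothing of the geometry of the triangulation, apart from the size of its simplices. It uses the high dimension of the complex instead. We first collapse the complex onto a fixed nerve in which every vertex is repeated many times. The repeated vertices then leave enough room to replace a sequence of collapses \emph{and expansions} by a sequence of collapses only. What remains is a question of simple homotopy theory, which theorems of Chapman and West answer. The price is that we obtain no explicit bound on the number of sample points, and that our proofs, like those of \cite{AL}, use the unknown shape to order the collapses.

Here are the main results; Figure~\ref{fig:chain} shows how the first ones fit together. Section~\ref{sec:repeated} contains the combinatorial tools, and Section~\ref{sec:restrict} reduces the Rips and \v Cech complexes to the \v Cech complex restricted by $A$. In Section~\ref{sec:main}, we prove that all three complexes collapse onto any prescribed fine triangulation of a shape with positive reach, under explicit bounds on the noise that do not depend on the dimension (Theorem~\ref{thm:main}). As a consequence, the word ``nicely'' can be deleted from the main theorem of \cite{AL} (Theorem~\ref{thm:dense}). Section~\ref{sec:general} deals with shapes whose reach may vanish. We show that the simple homotopy type of the offset is the only obstruction to collapsing (Theorem~\ref{thm:criterion}), and that there is no obstruction for triangulable shapes with positive $\mu$-reach or for semialgebraic sets (Theorem~\ref{thm:singular}). In Section~\ref{sec:nice}, which is independent of the others, we prove the conjecture of \cite{AL} for all compact $C^1$ submanifolds, with or without boundary (Theorem~\ref{thm:nice}). Section~\ref{sec:discussion} lists open questions.

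\begin{figure}[htb]
\[
\Rips(P,\alpha)
\ \overset{\text{Lem.~\ref{lem:rips}}}{\searrow}\ \Cech(P,\alpha)
\ \overset{\text{Lem.~\ref{lem:restrict}}}{\searrow}\ \Cech_A(P,\alpha')
\ \overset{\text{Lem.~\ref{lem:shrink}}}{\searrow}\ g^*K
\ \overset{\text{Lem.~\ref{lem:repeat}}}{\searrow}\ T
\]
\caption{The collapses behind Theorem~\ref{thm:main}. Here $T$ is the prescribed triangulation, $K$ is the nerve of a covering of $A$ by small balls, and $g^*K$ is obtained from $K$ by repeating vertices.\label{fig:chain}}
\end{figure}

\section{Background}
\label{sec:background}

We write $B(x,r)$ for the closed ball with center $x$ and radius $r$, $B^\circ(x,r)$ for its interior, $\Off{X}{r}=\bigcup_{x\in X}B(x,r)$ for the $r$-offset of $X$, $\Conv(X)$ for its convex hull, and $d_H$ for the Hausdorff distance. We set $\mathcal B(\sigma,r)=\bigcap_{p\in\sigma}B(p,r)$. A non-empty finite set $\sigma$ has a unique smallest enclosing ball, whose radius we denote by $\Radius(\sigma)$. The center of this ball lies in $\Conv(\sigma)$, and the ball does not change if a point of its interior is added to or removed from $\sigma$.

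Simplicial complexes are finite and abstract, and simplices are non-empty. We write $V(K)$ for the vertex set of $K$, $|K|$ for its underlying space and $\sd^nK$ for its $n$-th barycentric subdivision. The nerve $\Nrv\{D_p\mid p\in P\}$ consists of the non-empty $\sigma\subset P$ with $\bigcap_{p\in\sigma}D_p\ne\emptyset$. For a finite set $P\subset\R^d$, the \v Cech complex and the restricted \v Cech complex are
\[
\Cech(P,\alpha)=\Nrv\{B(p,\alpha)\mid p\in P\},\qquad
\Cech_A(P,\alpha)=\Nrv\{A\cap B(p,\alpha)\mid p\in P\},
\]
and $\Rips(P,\alpha)$ consists of the non-empty subsets of $P$ with diameter at most $2\alpha$. A \emph{triangulation} of $A$ is a complex $T$ together with a homeomorphism $h:|T|\to A$. No regularity is required of $h$. The \emph{mesh} is the largest diameter of a set $h(|\sigma|)$, $\sigma\in T$. Barycentric subdivisions make it as small as we like.

The \emph{reach} of a compact set $A$ is the supremum of the numbers $R$ such that every $x$ with $d(x,A)<R$ has a unique closest point $\pi_A(x)$ in $A$. We gather the known facts that we need.

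\begin{lemma}\label{lem:reach}
Let $A\subset\R^d$ be compact and let $R$ be a real number with $0<R\le\Reach(A)$.
\begin{enumerate}[\upshape(i)]
\item \textup{\cite[Theorem 4.8]{Federer}} The map $\pi_A$ is continuous on $\{x\mid d(x,A)<R\}$. If $0<d(c,A)<R$ and $a=\pi_A(c)$, then the point $a+R\frac{c-a}{\|c-a\|}$ is at distance $R$ from $A$.
\item \textup{\cite[Lemmas 5 and 9]{AL}} If the intersection of $A$ with a finite non-empty family of closed balls with radii less than $R$ is non-empty, then it is contractible and its reach is at least $R$.
\item \textup{\cite[Lemma 14]{AL10}} If $\sigma\subset\Off A\delta$ and $\Radius(\sigma)\le r<R-\delta$, then every point of $\Conv(\sigma)$ is within distance $R-\sqrt{(R-\delta)^2-r^2}$ of $A$.
\item \textup{\cite[Lemma 11]{AL}} Let $\sigma$ be finite and suppose that $t=d(A,\mathcal B(\sigma,\alpha))$ satisfies $0<t<R-\alpha$. Then exactly one point $x\in\mathcal B(\sigma,\alpha)$ is at distance $t$ from $A$. The set $\sigma_0=\{p\in\sigma\mid \|x-p\|=\alpha\}$ is non-empty and $d(A,\mathcal B(\sigma_0,\alpha))=t$.
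\end{enumerate}
\end{lemma}

An \emph{elementary collapse} removes a pair $(\sigma,\tau)$ such that $\tau$ is the only simplex strictly containing $\sigma$. We write $K\searrow L$ if a sequence of elementary collapses turns $K$ into $L$, and call $K$ \emph{collapsible} if it collapses onto a vertex. We shall use three standard facts without comment. A cone collapses onto its apex. If $K_1\searrow L$ and $K_1\cap K_2\subset L$, then $K_1\cup K_2\searrow L\cup K_2$. If $K\searrow L$, then $\sd K\searrow\sd L$ \cite{W39}.

A map between complexes is a \emph{simple homotopy equivalence} if it is homotopic to a finite composition of isomorphisms, inclusions $L\subset L'$ with $L'\searrow L$, and homotopy inverses of such inclusions. Equivalently, it is a homotopy equivalence with zero Whitehead torsion \cite{W39,W50,Cohen}. A compact subset of a Euclidean space is an \emph{ANR} if it is a retract of one of its neighborhoods. Polyhedra are ANRs, and so are sets with positive reach by Lemma~\ref{lem:reach}(i). The following deep result includes the topological invariance of simple homotopy type.

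\begin{lemma}[Chapman \cite{Chapman}, West \cite{West}]\label{lem:CW}
The notion of simple homotopy equivalence extends from complexes to compact ANRs. The extended notion is stable under homotopy, composition and passage to a homotopy inverse. Every continuous surjection between compact ANRs whose point preimages are contractible is a simple homotopy equivalence.
\end{lemma}

It yields a sharper form of the Nerve Lemma.

\begin{lemma}\label{lem:nerve}
Let $\{D_v\mid v\in V\}$ be a finite family of compact subsets of $\R^d$ with union $D$ and nerve $K$. Suppose that $D_\sigma=\bigcap_{v\in\sigma}D_v$ is a contractible ANR for all $\sigma\in K$, and let $E=\bigcup_{\sigma\in K}D_\sigma\times|\sigma|$. Then $D$ and $E$ are ANRs, and the projections $E\to D$ and $E\to|K|$ are simple homotopy equivalences.
\end{lemma}

\begin{proof}
The union of two compact ANRs whose intersection is empty or an ANR is an ANR \cite{Borsuk}. By induction, so is a finite union of compact sets all of whose non-empty intersections are ANRs. This applies to $D$. It also applies to $E$, because the pieces indexed by $\sigma$ and $\tau$ meet in $D_{\sigma\cup\tau}\times|\sigma\cap\tau|$. The preimage of $x\in D$ is a copy of the simplex spanned by $\{v\mid x\in D_v\}$. The preimage of a point in the relative interior of $|\sigma|$ is a copy of $D_\sigma$. We conclude by Lemma~\ref{lem:CW}.
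\end{proof}

\section{Collapsing complexes with repeated vertices}
\label{sec:repeated}

This section is purely combinatorial. We begin with two standard ways of producing collapses. The first is a form of the patchwork theorem of discrete Morse theory \cite[Theorem 11.10]{Kozlov}. It will spare us all genericity assumptions.

\begin{lemma}\label{lem:pivot}
Let $L\subset K$ be complexes. Suppose that $K\setminus L$ is partitioned into classes, each equipped with a real number, its \emph{height}, and a vertex, its \emph{pivot}, in such a way that:
\begin{enumerate}[\upshape(a)]
\item if $\sigma\subset\tau$ lie in different classes, then the class of $\tau$ is strictly higher than the class of $\sigma$;
\item if $\sigma$ lies in a class with pivot $q$, then $\sigma\cup\{q\}$ and $\sigma\setminus\{q\}$ lie in the same class.
\end{enumerate}
Then $K\searrow L$.
\end{lemma}

\begin{proof}
By (b), each class splits into pairs $(\sigma,\sigma\cup\{q\})$ with $q\notin\sigma$. Remove the classes by non-increasing height, and the pairs within a class by non-increasing dimension. When a pair is reached, any other coface of $\sigma$ lies in a higher class or in a higher-dimensional pair of the same class, so it has already been removed.
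\end{proof}

For the second, let $Z$ be a complex whose vertex set is split into two parts $U$ and $W$. For a simplex $\sigma\subset U$ of $Z$, set $Z_\sigma=\{\emptyset\ne\nu\subset W\mid\sigma\cup\nu\in Z\}$. For a subcomplex $Y$ of $Z$ with vertices in $U$, possibly empty, set
\[
C(Y)=\{\tau\in Z\mid \tau\cap U\in Y\text{ or }\tau\cap U=\emptyset\}.
\]

\begin{lemma}\label{lem:links}
If all the complexes $Z_\sigma$ are collapsible, then $Z\searrow C(Y)$.
\end{lemma}

\begin{proof}
Go through the simplices $\sigma\subset U$ of $Z\setminus Y$ by non-increasing dimension and remove their cofaces. When $\sigma$ is reached, its link is $Z_\sigma$. Take a sequence of collapses from $Z_\sigma$ to a vertex $w$, add $\sigma$ to each simplex in the sequence, and finish with the pair $(\sigma,\sigma\cup\{w\})$. These collapses remove exactly the cofaces of $\sigma$.
\end{proof}

\begin{definition}[bridge]
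A \emph{bridge} from $T$ to $K$ is a complex $X$ that contains copies of $T$ and $K$ as induced subcomplexes on disjoint vertex sets and collapses onto each of them. These copies are its \emph{ends}.
\end{definition}

A bridge determines a homotopy class of maps $|T|\to|K|$, namely that of the inclusion in $|X|$ followed by a retraction onto $|K|$. Exchanging the ends inverts this class. Gluing two bridges along a common end gives a bridge and composes the classes.

Our basic example is a bridge $Z_n(T)$ from $T$ to $\sd^nT$, for $n\ge0$. Its vertex set is the disjoint union of $V(T)$ and $V(\sd^nT)$. It is the union, over all $\tau\in T$, of the join of the closed simplex $\tau$ with its $n$-th subdivision. For $\sigma\in T$, the simplices of $\sd^nT$ joined to $\sigma$ form the $n$-th subdivision of the closed star of $\sigma$. For $\nu\in\sd^nT$, the simplices of $T$ joined to $\nu$ form the closed star of the smallest $\tau\in T$ with $|\nu|\subset|\tau|$. Closed stars are cones, so Lemma~\ref{lem:links} with $Y=\emptyset$ shows that $Z_n(T)$ collapses onto both ends.

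\begin{lemma}\label{lem:bridge}
Let $f:T\to K$ be a simplicial map which is a simple homotopy equivalence. There are a bridge $X$ from $T$ to $K$ and a simplicial map $F:X\to K$ that equals $f$ on $T$ and the identity on $K$.
\end{lemma}

\begin{proof}
If $L'\searrow L$, then gluing one end of $Z_0(L)$ to the subcomplex $L$ of $L'$ gives a bridge from $L$ to $L'$ in the class of the inclusion. By reversing and gluing such bridges, we get a bridge $X_0$ from $T$ to $K$ in the class of $f$. By the homotopy extension property, some continuous map $F_0:|X_0|\to|K|$ equals $f$ on $|T|$ and the identity on $|K|$. Let $F_1:\sd^nX_0\to K$ be a simplicial approximation of $F_0$, and glue three bridges to form
\[
X=Z_n(T)\ \cup\ \sd^nX_0\ \cup\ Z_n(K).
\]
Define $F$ on vertices to be $f$ on the end $T$, $F_1$ on $\sd^nX_0$, and the identity on the end $K$. If $w$ is a vertex of the subdivision of $\tau\in T$, then $F_0(w)\in|f(\tau)|$ and therefore $F_1(w)\in f(\tau)$. Thus $F$ is simplicial on $Z_n(T)$. The same argument applies to $Z_n(K)$.
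\end{proof}

Given a finite set $P$ and a surjection $g:P\to V(K)$, let
\[
g^*K=\{\emptyset\ne\sigma\subset P\mid g(\sigma)\in K\}.
\]
If $K$ is a nerve, then $g^*K$ is the nerve of the same sets, each repeated several times. The next lemma belongs to a classical line of stabilization results: a contractible polyhedron becomes collapsible after multiplication by a cube of large dimension \cite{Dierker,Cohen75}. When $K$ is a point, $g^*K$ is a simplex; collapses of a simplex onto non-collapsible complexes are studied in \cite{LN}.

\begin{lemma}\label{lem:repeat}
Let $f:T\to K$ be a simplicial map which is a simple homotopy equivalence. There is an integer $m_0$ with the following property. If $P$ is finite and all fibers of $g:P\to V(K)$ have at least $m_0$ elements, then $g^*K\searrow\iota(T)$ for some injective map $\iota:V(T)\to P$ with $g\circ\iota=f$.
\end{lemma}

\begin{proof}
Take $X$ and $F$ from Lemma~\ref{lem:bridge} and let $m_0=\card V(X)+1$. We may identify $V(X)$ with a subset of $P$ on which $g$ equals $F$. This defines $\iota$ and makes $X$ a subcomplex of $Z=g^*K$. For each $v\in V(K)$, choose an element $v'\in g^{-1}(v)$ outside $V(X)$. Let $W$ be the set of these elements and $U=P\setminus W$. For every simplex $\sigma\subset U$ of $Z$, the complex $Z_\sigma$ is a copy of the closed star of $g(\sigma)$ in $K$. It is a cone with apex $v'$ for each $v\in g(\sigma)$. By Lemma~\ref{lem:links}, $Z\searrow C(X)$.

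Now let $Y$ be a subcomplex of $X$ and let $Y'=Y\setminus\{\sigma,\tau\}$ result from an elementary collapse, with $\sigma\subset\tau$. We claim that
\begin{equation}\label{eq:lift}
X\cup C(Y)\ \searrow\ X\cup C(Y').
\end{equation}
The simplices to be removed are the $\tau\cup\nu$ with $\nu\in Z_\tau$ and the $\sigma\cup\nu$ with $\nu\in Z_\sigma$. They meet $W$, so none of their cofaces is in $X$. Fix $v\in g(\sigma)$, so that $v'$ is an apex of both cones $Z_\tau$ and $Z_\sigma$. Since $\tau$ is maximal in $Y$, collapsing $Z_\tau$ onto $v'$ gives collapses that remove all the $\tau\cup\nu$ except $\tau\cup\{v'\}$. After this, a simplex $\sigma\cup\nu$ with $\nu\ne\{v'\}$ has no coface containing $\tau$. Collapsing $Z_\sigma$ onto $v'$ therefore gives collapses that remove all the $\sigma\cup\nu$ except $\sigma\cup\{v'\}$. Removing the pair $(\sigma\cup\{v'\},\tau\cup\{v'\})$ proves \eqref{eq:lift}.

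We apply \eqref{eq:lift} along a sequence of collapses from $X$ to its end $K$. Since $X\subset C(X)$, we get $C(X)\searrow X\cup C(K)$. As $g$ is the identity on this end, $C(K)$ is a copy of $Z_0(K)$ that meets $X$ in $K$. Hence $X\cup C(K)\searrow X\searrow T$.
\end{proof}

\section{From the Rips complex to the restricted \v Cech complex}
\label{sec:restrict}

In this section, we revisit the collapses of \cite{ALS} and \cite[Theorem 2]{AL}. The mechanisms are theirs, but we need them over the whole range of scales, and with density and noise measured separately. Fix real numbers $0<R\le\Reach(A)$, $\eps>0$ and $0\le\delta<R$, and a finite set $P$ with
\[
A\subset\Off P\eps\qquad\text{and}\qquad P\subset\Off A\delta.
\]
Write $\lambda(r)=R-\sqrt{(R-\delta)^2-r^2}$ for $0\le r<R-\delta$. Our condition for the \v Cech complex is
\begin{equation}\label{eq:C}
\alpha^2+(R+\eps-\alpha)^2<(R-\delta)^2. \tag{C}
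\end{equation}
For $\alpha>0$, it is equivalent to the two inequalities $\alpha<R-\delta$ and $\lambda(\alpha)+\eps<\alpha$. The scales that satisfy \eqref{eq:C} form an open interval $I$ centered at $(R+\eps)/2$, which is non-empty exactly when
\[
\eps+\sqrt2\,\delta<(\sqrt2-1)R.
\]
Apart from the case of equality, this is the tight condition of \cite{tight} for recovering the homotopy type of a set with reach $R$ from a union of balls. For the Rips complex we require in addition that
\begin{equation}\label{eq:R}
\sqrt2\,\alpha<R-\delta\qquad\text{and}\qquad\sqrt{2\alpha^2+\lambda(\sqrt2\,\alpha)^2}+\eps\le2\alpha. \tag{R}
\end{equation}

\begin{lemma}\label{lem:rips}
If $\alpha'\le\alpha$ both lie in $I$, then $\Cech(P,\alpha)\searrow\Cech(P,\alpha')$. If $\alpha$ satisfies \eqref{eq:C} and \eqref{eq:R}, then $\Rips(P,\alpha)\searrow\Cech(P,\alpha)$.
\end{lemma}

\begin{proof}
In both cases, we put two of the simplices to be removed in the same class if they have the same smallest enclosing ball $B(c,r)$, and we take $r$ as the height. Condition (a) of Lemma~\ref{lem:pivot} follows from the uniqueness of this ball.

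We always have $r\in I$. This is clear in the first case. In the second, $\alpha<r\le\sqrt2\alpha$ by Jung's theorem. Moreover $\sqrt2\alpha\in I$, because $\alpha>\eps$ and \eqref{eq:R} gives
\[
\lambda(\sqrt2\alpha)^2\le(2\alpha-\eps)^2-2\alpha^2<(\sqrt2\alpha-\eps)^2.
\]
By Lemma~\ref{lem:reach}(iii), $d(c,A)\le\lambda(r)<R$. Let $a=\pi_A(c)$ and choose as pivot a point $q\in P\cap B(a,\eps)$. Then $\|q-c\|\le\lambda(r)+\eps<r$, so adding or removing $q$ does not change the smallest enclosing ball. This proves condition (b) in the first case.

In the second case, we must also check that $\|p-q\|\le2\alpha$ for each vertex $p$ of a simplex in the class. By \eqref{eq:R}, it suffices to show that
\begin{equation}\label{eq:proj}
\|p-a\|^2\le r^2+\lambda(r)^2;
\end{equation}
estimates of this kind appear in \cite{Kim}. We may assume that $c\ne a$. Set $s=R-\|c-a\|$ and $o=a+R\frac{c-a}{\|c-a\|}$. Since $c=\frac sRa+(1-\frac sR)o$, we have
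\[
R\|p-c\|^2=s\|p-a\|^2+(R-s)\|p-o\|^2-Rs(R-s).
\]
Here $\|p-c\|\le r$, and $\|p-o\|\ge R-\delta$ by Lemma~\ref{lem:reach}(i). Writing $s_0=\sqrt{(R-\delta)^2-r^2}$, we get
\[
\|p-a\|^2\le(R-\delta)^2+R^2-R\Big(s+\frac{s_0^2}{s}\Big)\le r^2+s_0^2+R^2-2Rs_0,
\]
which is \eqref{eq:proj}.
\end{proof}

\begin{lemma}\label{lem:restrict}
If $\alpha$ satisfies \eqref{eq:C} and $\alpha'=\min\{\alpha,(R+\eps)/2\}$, then $\Cech(P,\alpha)\searrow\Cech_A(P,\alpha')$.
\end{lemma}

\begin{proof}
Since $\alpha'\in I$, Lemma~\ref{lem:rips} allows us to assume that $\alpha=\alpha'$. Let $\sigma$ belong to $\Cech(P,\alpha)$ but not to $\Cech_A(P,\alpha)$, and let $t=d(A,\mathcal B(\sigma,\alpha))$. The set $\mathcal B(\sigma,\alpha)$ contains the center of the smallest ball enclosing $\sigma$, so
\[
0<t\le\lambda(\alpha)<\alpha-\eps\le R-\alpha.
\]
Let $x$ and $\sigma_0$ be given by Lemma~\ref{lem:reach}(iv). We classify simplices by the point $x$, with height $t=d(x,A)$. Condition (a) of Lemma~\ref{lem:pivot} follows from the uniqueness of $x$. Choose as pivot a point $q\in P\cap B(\pi_A(x),\eps)$, so that $\|q-x\|<\alpha$. If $\tau$ is $\sigma\cup\{q\}$ or $\sigma\setminus\{q\}$, then $\sigma_0\subset\tau$ and $x\in\mathcal B(\tau,\alpha)$. Hence $d(A,\mathcal B(\tau,\alpha))$ equals $t$ and is attained at $x$. This is condition (b).
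\end{proof}

\section{Collapsing onto a prescribed triangulation}
\label{sec:main}

We now connect the restricted \v Cech complex to a complex with repeated vertices, and deduce our main theorem. The connection is made by shrinking balls. The next lemma is a variant of \cite[Theorem 3]{AL}, for which we give a direct proof.

\begin{lemma}\label{lem:shrink}
Let $P$ be a finite set and $0<\alpha<R\le\Reach(A)$. For each $p\in P$, let $B_p$ be a closed ball with radius at most $\alpha$, and let $B'_p\subset B_p$ be a closed ball or the empty set. If the interiors of the $B'_p$ cover $A$, then
\[
\Nrv\{A\cap B_p\mid p\in P\}\ \searrow\ \Nrv\{A\cap B'_p\mid p\in P\}.
\]
\end{lemma}

\begin{proof}
We regard an empty $B'_p$ as having the same center as $B_p$. Interpolating linearly the centers and radii of two nested balls gives a nested family of balls. We may therefore assume that only one ball $B_p$ changes, and that the center $c$ of $B'_p$ is at distance less than $R-\alpha$ from the center of $B_p$.

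Write $X_\sigma=A\cap\bigcap_{q\in\sigma}B_q$. The simplices that disappear are the $\sigma\ni p$ such that $X_\sigma$ is non-empty and misses $B'_p$. For such a simplex, $t=d(c,X_\sigma)<R$. By Lemma~\ref{lem:reach}(ii), $X_\sigma$ has a unique point $x$ closest to $c$. We classify simplices by $x$, with height $t=\|x-c\|$. Condition (a) of Lemma~\ref{lem:pivot} again follows from uniqueness.

Choose as pivot an index $q$ such that $x$ is interior to $B'_q$. Since $x\notin B'_p$, we have $q\ne p$ and $B'_q=B_q$. Clearly $\sigma\cup\{q\}$ is in the class of $\sigma$. The set $X_{\sigma\setminus\{q\}}\cap B(c,t)$ is connected by Lemma~\ref{lem:reach}(ii), and it meets the neighborhood $B_q$ of $x$ only in $x$. It is thus reduced to $x$. Since $B'_p\subset B(c,t)\setminus\{x\}$, the simplex $\sigma\setminus\{q\}$ also disappears, and it is in the class of $\sigma$.
\end{proof}

\begin{definition}[$(\eps,m)$-dense]
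A set $P$ is \emph{$(\eps,m)$-dense} in $A$ if $B(a,\eps)$ contains at least $m$ points of $P$ for every $a\in A$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $A\subset\R^d$ be compact and let $0<\eps<\alpha<R\le\Reach(A)$ be real numbers. Let $h:|T|\to A$ be any triangulation with mesh less than $(\alpha-\eps)/2$. There is an integer $m$ with the following property. For every finite set $P\subset\R^d$ that is $(\eps,m)$-dense in $A$, there is an injective map $\iota:V(T)\to P$ with $\|\iota(v)-h(v)\|\le\eps$ for all $v$, such that:
\begin{enumerate}[\upshape(i)]
\item $\Cech_A(P,\alpha)\searrow\iota(T)$;
\item $\Cech(P,\alpha)\searrow\iota(T)$ if $P\subset\Off A\delta$ for some $0\le\delta<R$ satisfying \eqref{eq:C};
\item $\Rips(P,\alpha)\searrow\iota(T)$ if $P\subset\Off A\delta$ for some $0\le\delta<R$ satisfying \eqref{eq:C} and \eqref{eq:R}.
\end{enumerate}
\end{theorem}

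\begin{proof}
Let $\beta=(\alpha-\eps)/2$ and let $K$ be the nerve of the sets $D_v=A\cap B(h(v),\beta)$, $v\in V(T)$. By the bound on the mesh, the open balls $B^\circ(h(v),\beta)$ cover $A$, and $h(|\sigma|)\subset\bigcap_{v\in\sigma}D_v$ for all $\sigma\in T$. In particular $T\subset K$.

We claim that this inclusion is a simple homotopy equivalence. By Lemma~\ref{lem:reach}(ii), Lemma~\ref{lem:nerve} applies to the sets $D_v$. The map $j(y)=(h(y),y)$ sends $|T|$ into the space $E$ of that lemma. Its composition with $E\to A$ is the homeomorphism $h$, so $j$ is a simple homotopy equivalence by Lemma~\ref{lem:CW}. Its composition with $E\to|K|$ is the inclusion, which proves the claim.

Let $m_0$ be given by Lemma~\ref{lem:repeat} for this inclusion and set $m=m_0\card V(T)$. If $P$ is $(\eps,m)$-dense, we can choose pairwise disjoint sets $P_v\subset P\cap B(h(v),\eps)$ with $m_0$ points each. Define $g$ on their union by $g(P_v)=\{v\}$. Lemma~\ref{lem:repeat} gives $g^*K\searrow\iota(T)$ with $\iota(v)\in P_v$.

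Let $B'_p=B(h(v),\beta)$ for $p\in P_v$, and $B'_p=\emptyset$ for all other $p\in P$. The nerve of the sets $A\cap B'_p$ is $g^*K$. With $\alpha'=\min\{\alpha,(R+\eps)/2\}$ we have $\beta+\eps\le\alpha'$, and so $B'_p\subset B(p,\alpha')\subset B(p,\alpha)$. By Lemma~\ref{lem:shrink}, both $\Cech_A(P,\alpha)$ and $\Cech_A(P,\alpha')$ collapse onto $g^*K$. This proves (i), and (ii) and (iii) follow by Lemmas~\ref{lem:restrict} and~\ref{lem:rips}.
\end{proof}

The noise $\delta$ does not have to tend to zero. For instance, draw points independently from a distribution on $\Off A\delta$ whose support contains $A$. Almost surely, the sample eventually becomes $(\eps,m)$-dense, whatever $\eps$ and $m$ are. Thus (ii) applies, at a suitable scale, for every $\delta<(1-1/\sqrt2)R$.

The first statement below is \cite[Theorem 4]{AL}, with ``triangulable'' in place of ``nicely triangulable''.

\begin{theorem}\label{thm:dense}
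Let $A\subset\R^d$ be compact and triangulable, and let $0<\alpha<\Reach(A)$. There is $\eps_0>0$ such that, for every finite set $P\subset\R^d$, the following complexes collapse onto a triangulation of $A$:
\begin{enumerate}[\upshape(i)]
\item $\Cech_A(P,\alpha)$, if $A\subset\Off P{\eps_0}$;
\item $\Cech(P,\alpha)$, if $d_H(A,P)\le\eps_0$;
\item $\Rips(P,\alpha)$, if $d_H(A,P)\le\eps_0$ and $\alpha<\Reach(A)/\sqrt2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a real number $R\le\Reach(A)$ with $R>\alpha$, and with $R>\sqrt2\alpha$ in case (iii).

(i) Suppose first that $A$ has no isolated point. Take $\eps=\alpha/2$, a fine enough triangulation, and $m$ from Theorem~\ref{thm:main}. Cover $A$ by finitely many open balls with radius $\eps/3$ centered on $A$, and select $m$ distinct points of $A$ in each. Let $\eps_0\le\eps/3$ be less than half the distance between any two distinct selected points. Then $A\subset\Off P{\eps_0}$ implies that $P$ is $(\eps,m)$-dense, and Theorem~\ref{thm:main} applies.

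In general, an isolated point of $A$ is at distance at least $2R$ from the rest of $A$, because the midpoint between it and a nearest other point of $A$ has two closest points. Removing the isolated points thus leaves a set $A'$ that is empty or has reach at least $R$. The complex $\Cech_A(P,\alpha)$ is the disjoint union of $\Cech_{A'}(P,\alpha)$ and of one full simplex for each isolated point, and each of these simplices collapses onto a vertex.

(ii) and (iii) For $\eps=\delta=0$ we have $\lambda(r)<r$ for all $0<r<R$. Hence \eqref{eq:C}, and \eqref{eq:R} in case (iii), hold with strict inequalities. They still hold for some $\eps=\delta>0$. By Lemmas~\ref{lem:rips} and~\ref{lem:restrict}, the complexes collapse onto $\Cech_A(P,\alpha')$ as soon as $\eps_0\le\eps$, and we apply (i) at scale $\alpha'$.
\end{proof}

\paragraph{Remark.}
None of the three ranges of $\alpha$ can be enlarged by a constant factor. For $\alpha\ge\Reach(A)$, (i) fails when $A$ consists of two points and $P$ contains their midpoint, and (ii) fails when $A$ is a circle and $P\subset A$. For (iii), we argue as in \cite{ABV}. Let $A$ be the unit $n$-sphere and $\alpha>1/\sqrt2$. Fix $0<\eta<1/2$ with $\sqrt{2+2\eta}+\eta\le2\alpha$. For $p\in A$, the band $\{x\in A\mid|\langle x,p\rangle|\le\eta\}$ misses a fraction at most $2e^{-n\eta^2/2}$ of the sphere. For large $n$, any $2n+2$ such bands therefore meet. If $P\subset A\subset\Off P\eta$, it follows that any $2n+2$ vertices of $\Rips(P,\alpha)$ have a common neighbor. A flag complex with this property has no rational homology in degree $n$ \cite{Meshulam}, so it cannot collapse onto an $n$-sphere.

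\paragraph{Remark.}
The integer $m$ cannot be bounded in terms of $d$, $R$, $\eps$ and $\alpha$, even if we are free to choose $T$. Let $\phi_n(x)=\sin^2(n\pi x)/(2n^2\pi^2)$ and $A_n=\{(x,y)\mid 0\le x\le1,\ 0\le y\le\phi_n(x)\}$. Since $|\phi_n''|\le1$, Federer's tangent cone criterion \cite[Theorem 4.18]{Federer} gives $\Reach(A_n)\ge1$. The set $A_n$ is a chain of $n$ disks, so its triangulations have at least $n$ triangles. Yet it has $(\eps,m)$-dense subsets whose size is bounded independently of $n$.

\section{Shapes whose reach may vanish}
\label{sec:general}

In this section, $A$ is an arbitrary compact set. We characterize the polyhedra onto which the \v Cech complexes of its dense samples collapse, and then apply the characterization to singular shapes.

We use the critical point theory of distance functions; see \cite{CCL}. For $x\notin A$, let $\Gamma_A(x)$ be the set of points of $A$ closest to $x$, and let
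\[
\gamma_A(x)=d\big(x,\Conv(\Gamma_A(x))\big)\big/d(x,A)
\]
be the norm of the generalized gradient. The map $\Gamma_A$ is upper semicontinuous, and so $\gamma_A$ is lower semicontinuous. The point $x$ is \emph{critical} if $\gamma_A(x)=0$. A number $\alpha>0$ is a \emph{regular value} for $A$ if no critical point is at distance $\alpha$ from $A$. The \emph{weak feature size} $\wfs(A)$ is the infimum of the distances from critical points to $A$. For $\mu>0$, the set $A$ has \emph{positive $\mu$-reach} if $\gamma_A(x)\ge\mu$ for all $x\notin A$ close enough to $A$.

Suppose that $\phi$ is a positive continuous function on $\R^d\setminus A$ and that $\gamma_A>\phi$ on a set $N\subset\R^d\setminus A$. Then there is a smooth vector field $\xi$ on an open neighborhood of $N$ with
\begin{equation}\label{eq:field}
\|\xi(x)\|\le1\qquad\text{and}\qquad\langle\xi(x),a-x\rangle>\phi(x)\|a-x\|\quad\text{for all }a\in\Gamma_A(x).
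\end{equation}
Indeed, the unit vector pointing from $x\in N$ to the nearest point of $\Conv(\Gamma_A(x))$ satisfies \eqref{eq:field} at $x$, hence near $x$, and we patch these vectors with a partition of unity. Along the integral curves of $\xi$, the distance to $A$ decreases at rate at least $\phi$.

\subsection{A necessary and sufficient condition}

We need the stability of offsets at a regular value. Quantitative versions are proved in \cite{CCL2}; we include the short argument for completeness.

\begin{lemma}\label{lem:stable}
Let $\alpha$ be a regular value for $A$. There is $0<\eta<\alpha$ such that, for all compact sets $S$ with $d_H(S,A)\le\eta$ and all $\beta$ with $|\beta-\alpha|\le\eta$, the number $\beta$ is a regular value for $S$ and $\Off S\beta$ is homeomorphic to $\Off A\alpha$.
\end{lemma}

\begin{proof}
On the compact set $\Sigma=\{x\mid d(x,A)=\alpha\}$, the function $\gamma_A$ exceeds some constant $\mu>0$. Take $\xi$ satisfying \eqref{eq:field} near $\Sigma$ with $\phi=\mu$. Let $N=\{x\mid|d(x,A)-\alpha|\le3\eta\}$. For small $\eta$, the field $\xi$ is defined on $N$ and
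\[
\langle\xi(x),y-x\rangle>\mu\|y-x\|\qquad\text{whenever }x\in N,\ y\in\Off A\eta,\ \|y-x\|\le\alpha+4\eta.
\]
Otherwise, letting $\eta\to0$, we would find $x\in\Sigma$ and $y\in\Gamma_A(x)$ violating \eqref{eq:field}. The inequality applies to all $x\in N$ and $y\in\Gamma_S(x)$. Since $d(x,S)=\beta$ implies $|d(x,A)-\alpha|\le2\eta$, the value $\beta$ is regular for $S$.

Inside $N$, both $d(\cdot,A)$ and $d(\cdot,S)$ decrease at rate at least $\mu$ along the integral curves. The integral curve through a point and its distance to $A$ thus identify $N$ with $\Sigma\times[\alpha-3\eta,\alpha+3\eta]$. In these coordinates, $N\cap\Off S\beta$ is the region below the graph of a continuous function $\Sigma\to[\alpha-2\eta,\alpha+2\eta]$. Outside $N$, the two offsets coincide. Rescaling each segment affinely, with its lower end fixed, gives the homeomorphism.
\end{proof}

Taking $S$ finite and using Lemma~\ref{lem:nerve}, we see that $\Off A\alpha$ is an ANR with the simple homotopy type of $\Cech(S,\beta)$.

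\begin{theorem}\label{thm:criterion}
Let $A\subset\R^d$ be a compact set without isolated points, $\alpha$ a regular value for $A$, and $T$ a simplicial complex. The following statements are equivalent:
\begin{enumerate}[\upshape(i)]
\item $|T|$ and $\Off A\alpha$ have the same simple homotopy type;
\item there are $n\ge0$ and $\eps_0>0$ such that $\Cech(P,\alpha)$ collapses onto a copy of $\sd^nT$ for every finite set $P$ with $d_H(A,P)\le\eps_0$;
\item there are finite sets $P$ with $d_H(A,P)$ arbitrarily small such that $\Cech(P,\alpha)$ collapses onto a complex homeomorphic to $|T|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by the observation above and Lemma~\ref{lem:CW}. Assume (i) and let $\eta$ be given by Lemma~\ref{lem:stable}. Choose a finite set $Q\subset A$ with $A\subset\Off Q{\eta/4}$ and let $K=\Cech(Q,\alpha-\eta)$. There is a simple homotopy equivalence $|T|\to|K|$. Let $f:\sd^nT\to K$ be a simplicial approximation of it, and let $m_0$ be given by Lemma~\ref{lem:repeat}.

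Suppose that $d_H(A,P)\le\eps_0\le\eta/4$, and let $g(p)$ be a point of $Q$ closest to $p\in P$, so that $\|p-g(p)\|\le\eta/2$. The open Voronoi cell of each point of $Q$ contains infinitely many points of $A$. Hence, if $\eps_0$ is small enough, all fibers of $g$ have at least $m_0$ elements, and $g^*K$ collapses onto a copy of $\sd^nT$. It remains to prove that $\Cech(P,\alpha)\searrow g^*K$.

For $t\in[0,1]$ and $\emptyset\ne\sigma\subset P$, set
\[
p_t=(1-t)g(p)+tp,\qquad\sigma_t=\{p_t\mid p\in\sigma\},\qquad\alpha_t=\alpha-(1-t)\eta.
\]
The function $t\mapsto\Radius(\sigma_t)$ is $\frac\eta2$-Lipschitz, so $\Radius(\sigma_t)-\alpha_t$ is continuous and strictly decreasing in $t$. It is non-positive at $t=0$ exactly when $\sigma\in g^*K$, and at $t=1$ exactly when $\sigma\in\Cech(P,\alpha)$. Thus $g^*K\subset\Cech(P,\alpha)$, and for each $\sigma$ in the difference there is a unique $t\in(0,1]$ with $\Radius(\sigma_t)=\alpha_t$. Let $c$ be the center of the smallest ball enclosing $\sigma_t$. We classify simplices by the pair $(t,c)$, with height $t$. Condition (a) of Lemma~\ref{lem:pivot} follows from the monotonicity of the radius under inclusion and the uniqueness of the smallest enclosing ball.

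If $B^\circ(c,\alpha_t)$ contained no point of $P_t$, we would have $d(c,P_t)=\alpha_t$ and $\sigma_t\subset\Gamma_{P_t}(c)$, and $c\in\Conv(\sigma_t)$ would be critical for $P_t$. Lemma~\ref{lem:stable} rules this out, because $d_H(P_t,A)\le\eta$. We may therefore choose as pivot a point $q\in P$ with $q_t\in B^\circ(c,\alpha_t)$. Adding or removing $q$ does not change the smallest enclosing ball at time $t$, which gives condition (b).
\end{proof}

\paragraph{Remark.}
The word ``simple'' cannot be omitted. The lens spaces $L(7,1)$ and $L(7,2)$ have the same homotopy type but different simple homotopy types \cite{Cohen}. Let $A'\subset\R^7$ be a smooth copy of $L(7,2)$ and $0<\alpha<\Reach(A')$, so that $\Off{A'}\alpha$ is a disk bundle over $A'$. A homotopy equivalence $L(7,1)\to A'$ is onto and can be approximated by smooth embeddings in $\R^7$. Let $A$ be the image of a close approximation. By Lemma~\ref{lem:stable}, the \v Cech complexes at scale $\alpha$ of dense samples of $A$ have the simple homotopy type of $A'$. They are homotopy equivalent to $A$, but collapse onto no triangulation of $A$.

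\subsection{Positive $\mu$-reach and semialgebraic sets}

\begin{lemma}\label{lem:flow}
Suppose that $\gamma_A(x)\ge\omega(d(x,A))$ for all $x\in\Off A\alpha\setminus A$, where $\omega:(0,\infty)\to(0,\infty)$ is continuous and $\int_0^\alpha dt/\omega(t)<\infty$. Then there is a retraction $\Off A\alpha\to A$ with contractible point preimages.
\end{lemma}

\begin{proof}
Take $\xi$ satisfying \eqref{eq:field} near $\Off A\alpha\setminus A$ with $\phi(x)=\frac12\omega(d(x,A))$, and let $\psi(s)=\int_0^s2\,dt/\omega(t)$. Along integral curves, $\psi(d(\cdot,A))$ decreases at rate at least $1$. The maximal forward curve from $x\in\Off A\alpha\setminus A$ thus stays in $\Off A\alpha$ and lives for a time at most $\psi(d(x,A))$. Since $\|\xi\|\le1$, it converges, and by maximality its limit is in $A$. We keep it constant afterwards, and we keep the points of $A$ fixed. This defines a semiflow $\Phi_t$ on $\Off A\alpha$ which is $1$-Lipschitz in $t$ and satisfies
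\begin{equation}\label{eq:short}
\|\Phi_t(x)-x\|\le\psi(d(x,A))\qquad\text{for all }t\ge0.
\end{equation}
Let us check that $\Phi_t$ is continuous at each point $x$. If $\Phi_t(x)\notin A$, this is continuous dependence on initial conditions. If $x\in A$, it follows from \eqref{eq:short}. Otherwise, choose $t'<t$ such that $\Phi_{t'}(x)$ is outside $A$ but arbitrarily close to it. Then $\Phi_{t'}$ is continuous at $x$, and by \eqref{eq:short} the trajectories starting near $x$ move arbitrarily little after time $t'$.

The map $\Phi_{\psi(\alpha)}$ is therefore a retraction onto $A$. The preimage of $a\in A$ is invariant under the semiflow, which contracts it to $a$.
\end{proof}

\begin{theorem}\label{thm:singular}
Let $A\subset\R^d$ be a compact set which is either triangulable with positive $\mu$-reach for some $\mu>0$, or semialgebraic. Then $\wfs(A)>0$, and for every $0<\alpha<\wfs(A)$ there is $\eps_0>0$ such that $\Cech(P,\alpha)$ collapses onto a triangulation of $A$ for every finite set $P$ with $d_H(A,P)\le\eps_0$.
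\end{theorem}

\begin{proof}
Compact semialgebraic sets are triangulable \cite{Hironaka}. In both cases there are $t_0>0$ and a continuous increasing function $\theta$ on $[0,t_0]$, of class $C^1$ on $(0,t_0]$, such that
\[
\gamma_A(x)\ge1/\theta'(d(x,A))\qquad\text{whenever }0<d(x,A)\le t_0.
\]
In the first case, take $\theta(t)=t/\mu$. In the second, the nonsmooth Kurdyka--\L ojasiewicz inequality of \cite{BDLS} gives such a lower bound for the norm of every Clarke subgradient of the semialgebraic function $d(\cdot,A)$. These subgradients are the vectors $(x-y)/d(x,A)$ with $y\in\Conv(\Gamma_A(x))$, and their smallest norm is $\gamma_A(x)$.

In particular $\wfs(A)>0$. By lower semicontinuity, $\gamma_A$ is at least some constant $c>0$ on the compact set $\{x\mid t_0\le d(x,A)\le\alpha\}$. Lemma~\ref{lem:flow} then applies with $\omega(t)=\min\{c,1/\theta'(\min\{t,t_0\})\}$. By Lemma~\ref{lem:CW}, $\Off A\alpha$ has the simple homotopy type of $A$. If $A$ has no isolated point, we conclude by Theorem~\ref{thm:criterion}.

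An isolated point of $A$ is at distance more than $2\alpha$ from the rest of $A$, because the midpoint between it and a nearest other point of $A$ is critical. For small $\eps_0$, it contributes a separate full simplex to $\Cech(P,\alpha)$. We can thus set aside the finitely many isolated points beforehand.
\end{proof}

\section{Compact manifolds are nicely triangulable}
\label{sec:nice}

The previous sections avoid nice triangulations altogether. We now show that they exist for all compact manifolds, as conjectured in \cite{AL}. We write $\St_T(v)\subset|T|$ for the open star of a vertex $v$ and recall the definition.

\begin{definition}[nicely triangulable \cite{AL}]
The set $A$ is \emph{nicely triangulable} if there are $\rho_0,\eta_0>0$ with the following property. For every $0<\rho<\rho_0$, there are a triangulation $h:|T|\to A$ and a covering of $A$ by compact subsets $C_v$, $v\in V(T)$, whose nerve is $T$, such that for all $\tau\in T$ and $v\in V(T)$:
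\begin{enumerate}[\upshape(i)]
\item $h(|\tau|)\subset\bigcup_{w\in\tau}C_w$;
\item $C_v\subset B^\circ(h(v),\rho)$;
\item $A\cap\Off{\Conv(C_v)}{\eta_0\rho}\subset h(\St_T(v))$.
\end{enumerate}
\end{definition}

The examples in \cite{AL} use dual cells, which are hard to make almost convex on a general manifold. We use instead the handle decomposition associated with a triangulation. Each simplex carries one cell, much thinner than the cells carried by its faces. Such a cell is close to a convex set, whatever the triangulation.

\begin{theorem}\label{thm:nice}
Every compact $C^1$ submanifold $A$ of $\R^d$, with or without boundary, is nicely triangulable.
\end{theorem}

\begin{proof}
Let $k=\dim A$. Take a $C^1$ triangulation $h:|L|\to A$ \cite{W40,Munkres}, with $|L|$ embedded linearly in a Euclidean space. The map $h$ is a $C^1$ embedding on each closed simplex. On each component of $|L|$ and of $A$, the length metric is equivalent to the Euclidean metric. Hence $h$ is bi-Lipschitz.

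Let $L_n$ be the $n$-th edgewise subdivision of $L$ \cite{EG}. After scaling by $n$, its simplices are congruent to members of a finite list that does not depend on $n$. For $x\in A$ and $v\in V(L_n)$, let $t_v(x)$ be the barycentric coordinate of $h^{-1}(x)$ at $v$. There is thus a constant $\Lambda\ge1$, independent of $n$, such that
\begin{itemize}
\item $h(|\sigma|)$ has diameter at most $\Lambda/n$ for all $\sigma\in L_n$;
\item each function $t_v$ is $\Lambda n$-Lipschitz on $A$.
\end{itemize}
Moreover, the derivative of $h$ is uniformly continuous on each simplex of $L$, and so
\[
e_n=\sup_{x\in A}\Big\|x-\sum_vt_v(x)h(v)\Big\|=o(1/n).
\]
Define constants, independent of $n$, by
\[
a_0=\frac1{k+1},\qquad a_{i+1}=\frac{a_i}{4(k+1)\Lambda^2},\qquad\eta_0=\frac{a_k}{16\Lambda^2}.
\]
Given $\rho\le\Lambda$, choose $n$ with $\Lambda/\rho<n\le2\Lambda/\rho$. We take $\rho_0\le\Lambda$ so small that $\rho<\rho_0$ forces $2\Lambda ne_n\le a_k/8$. Let $T=\sd L_n$. Its vertices are the barycenters $\hat\sigma$ of the simplices $\sigma\in L_n$. The image under $h$ of the open star of $\hat\sigma$ is
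\[
S_\sigma=\Big\{x\in A\ \Big|\ \min_{v\in\sigma}t_v(x)>\max_{w\notin\sigma}t_w(x)\Big\},
\]
where an empty maximum is $0$. If $\sigma$ has dimension $i$, we assign to $\hat\sigma$ the compact set
\[
C_\sigma=\{x\in A\mid t_v(x)\ge a_i\text{ for }v\in\sigma,\ \ t_w(x)\le a_{i+1}\text{ for }w\notin\sigma\}\ \subset\ S_\sigma.
\]

\medskip\noindent(i) Let $x\in A$ and order its coordinates as $t_{v_0}(x)\ge t_{v_1}(x)\ge\cdots$. At most $k+1$ of them are non-zero, so $t_{v_0}(x)\ge a_0$. If $i$ is the largest index with $t_{v_i}(x)\ge a_i$, then $\sigma=\{v_0,\dots,v_i\}$ is a simplex of $L_n$ and $x\in C_\sigma$. If moreover $x\in h(|\tau|)$ with $\tau\in T$, then $\hat\sigma\in\tau$, because $x\in S_\sigma$. This proves (i). By the Knaster--Kuratowski--Mazurkiewicz lemma, (i) implies that every simplex of $T$ is in the nerve of the covering. The converse follows from $C_\sigma\subset S_\sigma$, since the nerve of the open stars is $T$.

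\medskip\noindent(ii) Each point of $S_\sigma$ lies with $h(\hat\sigma)$ in the image of a simplex of $L_n$. Their distance is at most $\Lambda/n<\rho$.

\medskip\noindent(iii) Let $\sigma$ have dimension $i$ and consider the convex set
\[
G=\Big\{\sum_{v\in\sigma}s_vh(v)\ \Big|\ s_v\ge a_i,\ \sum_{v\in\sigma}s_v=1\Big\}.
\]
A point $x\in C_\sigma$ is within $e_n$ of $\sum_vt_v(x)h(v)$. The vertices outside $\sigma$ have total weight at most $ka_{i+1}$. Transferring this weight to a vertex of $\sigma$ moves the sum by at most $ka_{i+1}\Lambda/n$ and brings it into $G$. Hence $C_\sigma$, and therefore $\Conv(C_\sigma)$, lies within $e_n+ka_{i+1}\Lambda/n$ of $G$. Each point of $G$ is in turn within $e_n$ of a point $y\in A$ with $t_v(y)\ge a_i$ for $v\in\sigma$ and $t_w(y)=0$ for $w\notin\sigma$. For every $z\in A\cap\Off{\Conv(C_\sigma)}{\eta_0\rho}$, we thus find such a point $y$ for which, at every vertex $u$ of $L_n$,
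\[
|t_u(z)-t_u(y)|\ \le\ \Lambda n\Big(\eta_0\rho+2e_n+\frac{ka_{i+1}\Lambda}n\Big)\ <\ \frac{a_k}8+\frac{a_k}8+\frac{a_i}4\ \le\ \frac{a_i}2.
\]
It follows that $z\in S_\sigma$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Three questions remain open.
\begin{enumerate}[(1)]
\item Does the conclusion of Theorem~\ref{thm:singular} hold for every triangulable compact set with $\wfs(A)>0$? By Theorem~\ref{thm:criterion}, this amounts to asking whether the small offsets of such a set always have its simple homotopy type. Our proof needs the flow lines of Lemma~\ref{lem:flow} to be short.

\item For general shapes, the integer $m$ of Theorem~\ref{thm:main} has to depend on the shape. The example showing this is not a manifold. For closed manifolds, can one take $m=1$ when $\eps/\alpha$ and $\alpha/R$ are below constants that do not depend on the dimension?

\item Can a good sequence of collapses be found from the sample alone? Some guidance is needed, however dense the sample is. Let $A$ be a closed smooth manifold of positive dimension and $0<\alpha<\Reach(A)$. Attaching Bing's house with two rooms to $A$ at one point does not change the simple homotopy type. By Theorem~\ref{thm:criterion}, the \v Cech complex of every dense enough sample of $A$ also collapses onto a triangulation of this space, which has no free face and is not a manifold.
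\end{enumerate}

\end{document}
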